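\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\vv}{\mathbf{v}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\stab}{\operatorname{Stab}^{\dagger}}
\DeclareMathOperator{\bigcone}{Big}
\DeclareMathOperator{\mov}{Mov}
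\DeclareMathOperator{\amp}{Amp}
\DeclareMathOperator{\ns}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sym}{Sym}

\begin{document}

\title[Birational Models for Arbitrary Mukai Vectors]{Birational Models of Moduli Spaces on K3 Surfaces for Arbitrary Mukai Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be the moduli space of semistable objects with Mukai vector $\vv$ on a K3 surface, for a generic Bridgeland stability condition. Bayer and Macr\`i proved that wall-crossing runs the minimal model program of $M$ when $\vv$ is primitive, and Meachan and Zhang did so when $\vv$ is of O'Grady type. We prove this for every $\vv$ with $\vv^2>0$, in a stronger form. To each big and movable class we attach a stability condition, whose moduli space is the ample model of the class and whose unstable objects form its stable base locus. We deduce that every normal projective variety with numerically trivial canonical class which is birational to $M$ is a moduli space of semistable objects of class $\vv$, provided that $\vv$ is not of O'Grady type. For O'Grady type this is false, and we determine which models are obtained.
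\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $X$ be a complex projective K3 surface, and let $\vv=m\vv_p$ be a Mukai vector with $m\geq1$, $\vv_p$ primitive and $\vv^2>0$. For a generic point $\sigma$ of Bridgeland's component $\stab(X)$ of the stability manifold \cite{Bri08}, the moduli space $M_\sigma(\vv)$ is a projective symplectic variety of dimension $\vv^2+2$. There are three cases.
\begin{itemize}
\item If $m=1$, it is smooth.
\item If $m=\vv_p^2=2$, it is singular and has a symplectic resolution \cite{OG99,LS06}. Such a vector is said to be of \emph{O'Grady type}.
\item Otherwise it is singular, locally factorial and terminal, and it has no symplectic resolution \cite{KLS06}.
\end{itemize}

In the first case, Bayer and Macr\`i \cite{BM14a,BM14b} constructed a map from $\stab(X)$ onto the cone of big and movable classes, and showed that all smooth $K$-trivial models of $M_\sigma(\vv)$ arise by varying $\sigma$. Meachan and Zhang treated the second case \cite[Theorems 5.4 and 7.6]{MZ16}. They obtained all $K$-trivial models which are $\bQ$-factorial and isomorphic to $M_\sigma(\vv)$ in codimension one. Their proof passes through the symplectic resolution, so it does not apply in the third case.

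Several parts of the picture have since been established in the third case. Perego and Rapagnetta computed the second cohomology \cite{PR23,PR24}. Sacc\`a proved that all chambers give birational moduli spaces \cite{Sac}. Lehn, Mongardi and Pacienza \cite{LMP} described movable cones of singular symplectic varieties in terms of prime exceptional divisors. For stability conditions on walls, Arbarello and Sacc\`a \cite{AS} proved that the moduli space is normal and irreducible if no totally semistable wall is involved.

\subsection{Summary of main results}

The theorem of Meachan and Zhang restricts both the Mukai vector and the birational model. We remove the first restriction, and we determine exactly when the second can be removed. Below, $\vv$ is any Mukai vector with $\vv^2>0$, $\sigma$ is generic and $M=M_\sigma(\vv)$. For arbitrary $\tau\in\stab(X)$, we write $M_\tau(\vv)$ for the good moduli space of $\tau$-semistable objects, with its reduced structure.

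The first two results extend \cite[Theorems 1.1 and 1.2]{BM14a} and \cite[Theorems 5.4 and 7.6]{MZ16} to all $\vv$.

\begin{theorem*}[\ref{thm:cross}]
For every generic $\tau$, some (anti-)autoequivalence of $\cD(X)$ induces a stratum preserving birational map $M\dashrightarrow M_\tau(\vv)$ which is an isomorphism in codimension one.
\end{theorem*}

\begin{theorem*}[\ref{thm:global}]
The Bayer--Macr\`i maps of the chambers glue to a continuous map $\ell:\stab(X)\to\ns(M)_\bR$ with image $\bigcone(M)\cap\mov(M)$. It sends the chamber of $\sigma$ onto $\amp(M)$. For generic $\tau$, the ample model of $\ell(\tau)$ is $M_\tau(\vv)$.
\end{theorem*}

We deduce both from a more precise result, which also covers classes on any intersection of walls and on the boundary of the movable cone.

\begin{theorem*}[\ref{thm:section}]
There is a continuous section $\xi\mapsto\tau(\xi)$ of $\ell$ over $\bigcone(M)\cap\mov(M)$ with the following properties.
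\begin{enumerate}
\item The map $M\dashrightarrow M_{\tau(\xi)}(\vv)$, $[E]\mapsto[E]$, is the ample model of $\xi$.
\item If $\xi$ is rational, its stable base locus consists exactly of the points $[E]\in M$ such that $E$ is not $\tau(\xi)$-semistable.
\end{enumerate}
\end{theorem*}

The second assertion is a K3 version of the correspondence between base loci and instability proposed in \cite{ABCH13} for Hilbert schemes of the plane. We know no reference for it even when $\vv$ is primitive. The first assertion leads to our main result.

\begin{theorem*}[\ref{thm:models}]
Let $f:M\dashrightarrow N$ be a birational map to a normal projective variety with numerically trivial canonical class.
\begin{enumerate}
\item If $\vv$ is not of O'Grady type, then $N\cong M_\tau(\vv)$ for some $\tau\in\stab(X)$, in such a way that $f$ becomes $[E]\mapsto[E]$.
\item If $\vv$ is of O'Grady type, with symplectic resolution $\widetilde M$, then $f$ is one of the maps $M\dashrightarrow M_{\tau(\xi)}(\vv)$ if and only if $\widetilde M\dashrightarrow N$ contracts the exceptional divisor. The model $\widetilde M$ is not a Bridgeland moduli space for any vector of positive square on any K3 surface.
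\end{enumerate}
\end{theorem*}

Here $N$ need not be $\bQ$-factorial, and $f$ need not be an isomorphism in codimension one. Corollary \ref{cor:closed} also removes the genericity of $\sigma$, and Theorem \ref{thm:cubic} treats Kuznetsov components of cubic fourfolds. A local counterpart, for partial crepant resolutions of quiver varieties, is due to Bellamy, Craw and Schedler \cite{BCS}.

The section is obtained by perturbing the central charges $-\vv/\vv^2+iy$ used in \cite[Section 10]{BM14a}. Along it, $\vv$ pairs non-negatively with every semistable object of the same phase. The dimension vectors of all Ext-quivers then lie in the fundamental region. This lets us use results of Crawley-Boevey and of Bellamy and Schedler in place of a symplectic resolution. We do not use the classification of walls in \cite{BM14a} or \cite{MZ16}.

\subsection{Outline of the paper}

Section \ref{sec:prelim} states the results that we quote. Section \ref{sec:minimal} studies the contraction given by a single stability condition. In Section \ref{sec:section} we construct the section, and in Section \ref{sec:global} the global map. Section \ref{sec:models} deals with $K$-trivial models. Section \ref{sec:example} shows by an example how the movable cone depends on $m$.

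\section{Moduli Spaces for Arbitrary Mukai Vectors}\label{sec:prelim}

This section fixes notation and collects known results. Let $\Lambda=H^*_{\mathrm{alg}}(X,\bZ)$, let $\vv^\perp\subset\Lambda$ be the orthogonal complement of $\vv$, and put $V=\vv^\perp\otimes\bR$. The signature of $V$ is $(1,\rho(X))$. For $u\in\Lambda$ put $p(u)=u^2/2+1$. A class is \emph{spherical} if its square is $-2$.

\subsection{Stability conditions}

Write the central charge of $\tau$ as $Z_\tau=(\Omega_\tau,-)$. Consider the vectors in $\Lambda_\bC$ whose real and imaginary parts span a positive definite plane, and which are orthogonal to no spherical class. By \cite[Theorem 1.1]{Bri08}, the map $\tau\mapsto\Omega_\tau$ is a Galois covering of $\stab(X)$ onto a component $\cP_0^+$ of this set. Its deck transformations come from autoequivalences acting trivially on cohomology.

Using the action of $\bC$, we always normalise $Z_\tau(\vv)=-1$, and write
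\[ \Omega_\tau=-x_\tau+iy_\tau . \]
The classes $y_\tau$ lie in one component $P$ of $\{y\in V: y^2>0\}$. For $y\in P$ let
\begin{align*}
F_y&=\{x\in\Lambda_\bR : (x,\vv)=1,\ x \text{ and } y \text{ span a positive definite plane}\},\\
L_y&=\{u\in\Lambda:(u,y)=0\}.
\end{align*}
Since $y^\perp$ has signature $(1,\rho(X))$, the set $F_y$ is convex. It contains $\vv/\vv^2$. By connectedness, $-x+iy$ lies in $\cP_0^+$ whenever $x\in F_y$ is orthogonal to no spherical class in $L_y$. The lattice $L_y$ contains $\vv$, and $L_y\cap\vv^\perp$ is negative definite. We write $L_\tau=L_{y_\tau}$, and call $y$ \emph{very general} if $L_y=\bZ\vv_p$.

Let $\cA_\tau$ be the finite length abelian category of $\tau$-semistable objects of phase one. Their classes lie in $L_\tau$. Non-isomorphic stable objects $E,E'\in\cA_\tau$ satisfy $(v(E),v(E'))=\dim\Ext^1(E,E')\geq0$. We use the following facts.

\begin{itemize}
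\item[(S1)] Every non-zero $u\in\Lambda$ with $u^2\geq-2$ is the class of a $\tau$-semistable object. The stable objects of class $u$, if there are any, form a smooth space of dimension $2p(u)$. See \cite[Theorem 2.15]{BM14a}; semistability is a closed condition on $\tau$.
\item[(S2)] The subobjects in $\cA_\tau$ of objects of class $\vv$ have finitely many classes. Let $\tau'$ be close to $\tau$. An object $E$ of class $\vv$ lies in $\cA_{\tau'}$ if and only if it lies in $\cA_\tau$ and $(y_{\tau'},v(F))\geq0$ for all $F\subset E$ in $\cA_\tau$. Its subobjects in $\cA_{\tau'}$ are then those $F$ for which equality holds. This is the local form of the wall and chamber structure \cite[Section 9]{Bri08}.
\item[(S3)] The objects of $\cA_\tau$ of class $\vv$ form an open substack $\cM_\tau(\vv)$, of finite type, of the stack of complexes. It has a proper good moduli space, whose points are the polystable objects \cite{AHLH23}, \cite[Theorem 21.24]{BLM21}.
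\end{itemize}

We denote the reduced good moduli space by $M_\tau(\vv)$, and the stable locus of the stack by $\cM^\st_\tau(\vv)$. We call $\tau$ \emph{generic} if all stable factors of objects in $\cM_\tau(\vv)$ have class in $\bQ\vv$. This holds when $y_\tau$ is very general. By (S2), the generic locus is open and $\cM_\tau(\vv)$ is constant on its connected components, the \emph{chambers}.

\subsection{Generic moduli spaces and Mukai morphisms}

Each $z\in\vv^\perp$ gives a determinant line bundle $\lambda(z)$ on the stack of complexes of class $\vv$. Let $E=\bigoplus E_i^{\oplus n_i}$ be polystable, with the $E_i$ distinct and stable of class $v_i$. Its automorphism group $G=\prod\mathrm{GL}(n_i)$ acts on the fibre of $\lambda(z)$ through the character
\begin{equation}\label{eq:char}
\textstyle\prod_i\det_i^{(z,v_i)},
\end{equation}
up to an overall sign convention. If all these characters are trivial, then $\lambda(z)$ descends to the good moduli space \cite[Theorem 10.3]{Alp13}. For generic $\sigma$ this defines the Mukai morphism $\theta_\sigma:V\to\ns(M_\sigma(\vv))_\bR$. We use the signs of \cite{BM14a}.

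\begin{theorem}\label{thm:known}
Let $\sigma$ be generic and $M=M_\sigma(\vv)$.
\begin{enumerate}
\item $M$ is an irreducible normal projective $\bQ$-factorial variety of dimension $\vv^2+2$, with symplectic singularities and $H^1(\cO_M)=0$. Its strictly semistable locus has codimension at least two. It is smooth if $m=1$, and terminal unless $\vv$ is of O'Grady type. In the latter case it has a symplectic resolution $\widetilde M$, with irreducible exceptional divisor $\Sigma$ and $b_2(\widetilde M)\geq24$.
\item We have $b_2(M)=23$, and $\theta_\sigma$ is an isomorphism. There is a constant $c_\vv>0$, independent of $\sigma$, such that $\theta_\sigma(z)^{2p(\vv)}=c_\vv\,(z^2)^{p(\vv)}$ for all $z\in V$.
\item If $\cM_\sigma(\vv)\subset\cM_\tau(\vv)$, then $\theta_\sigma(y_\tau)$ is nef. It has degree zero exactly on the curves contracted by $M\to M_\tau(\vv)$.
\end{enumerate}
\end{theorem}

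For (1), see \cite[Theorem 1.3]{BM14b} and \cite{KLS06,OG99,LS06,MZ16,Sac}. Part (2) is the Hodge isometry given by the Mukai morphism, together with the Fujiki relation. It is proved for sheaves in \cite{Yos01,PR23,PR24}; for Bridgeland moduli spaces see \cite[Theorem 6.10]{BM14b}, \cite[Theorem 2.7 and Remark 3.15]{MZ16} and \cite{Sac}. Part (3) is \cite[Theorem 1.1]{BM14b}.

The \emph{local Bayer--Macr\`i map} of the chamber $\cC$ of $\sigma$ is $\tau\mapsto\theta_\sigma(y_\tau)$, defined on $\overline\cC$. It sends $\cC$ to an open subset of the nef cone, hence into the ample cone.

\subsection{Local structure}

Let $E=\bigoplus E_i^{\oplus n_i}$ be $\tau$-polystable of class $\vv$, as above. Its Ext-quiver $Q$ has $p(v_i)$ loops at the vertex $i$, and $(v_i,v_j)$ arrows from $i$ to $j$ for $i<j$. The symmetrised Euler form of $Q$ has matrix $-(v_i,v_j)$. The space $\Ext^1(E,E)$ parametrises representations of the doubled quiver with dimension vector $\mathbf n=(n_i)$. Let $\mu$ be its moment map, which takes values in the traceless part of $\operatorname{Lie}G$. For a stability parameter $\vartheta$ with $\vartheta\cdot\mathbf n=0$, let $N_\vartheta$ be the reduced quotient $\mu^{-1}(0)/\!\!/_{\vartheta}G$.

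\begin{theorem}[{\cite[Theorem 5.11]{Dav24}, \cite{HL,AS}}]\label{thm:local}
\'Etale locally over the point $[E]$ of its good moduli space, $\cM_\tau(\vv)$ is isomorphic to $[\mu^{-1}(0)/G]$ over the origin. For generic $\tau'$ close to $\tau$, this identifies $M_{\tau'}(\vv)\to M_\tau(\vv)$ with $N_\vartheta\to N_0$, for a suitable $\vartheta$.
\end{theorem}

The second assertion follows from the first, for any $\tau$. Indeed, we may take $y_{\tau'}$ rational. By (S2), $\tau'$-semistability is then the Hilbert--Mumford condition for a power of $\lambda(y_{\tau'})$. Near $[E]$, this line bundle is determined by the character \eqref{eq:char}.

\begin{theorem}\label{thm:quiver}
In this situation the following hold.
\begin{enumerate}
\item $N_0$ is normal \cite[Theorem 1.1]{CB03}.
\item The fibre of $[\mu^{-1}(0)/G]$ over $0\in N_0$ has dimension at most $p(\vv)-1-\sum_ip(v_i)$ \cite[Section 6]{CB03}.
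\item If $\mathbf n$ is a root of $Q$, then $N_\vartheta$ is non-empty and irreducible \cite[Theorems 1.2 and 1.3]{BS21}.
\end{enumerate}
\end{theorem}

In particular, $M_\tau(\vv)$ is normal for every $\tau$.

\section{Contractions for Minimal Classes}\label{sec:minimal}

We first extend the notion of a minimal class from \cite[Section 6]{BM14a} to lattices $L_\tau$ of any rank.

\begin{definition}
The class $u$ of an object of $\cA_\tau$ is \emph{minimal} for $\tau$ if $(u,v(F))\geq0$ for all $F\in\cA_\tau$.
\end{definition}

Distinct stable objects pair non-negatively, so it suffices to test stable objects $F$ of spherical class. If $\vv$ is minimal, then (S1) gives:
\begin{equation}\label{eq:eff}
u\in L_\tau,\quad u^2\geq-2,\quad (u,\vv)>0\quad\Longrightarrow\quad u \text{ is the class of an object of }\cA_\tau.
\end{equation}
Indeed, one of $\pm u$ is such a class, and minimality excludes $-u$.

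The three kinds of classes in the next definition are those of \cite[Theorem 5.7]{BM14a}.

\begin{definition}
A \emph{mirror} of $\vv$ is a hyperplane in $P$ orthogonal to one of the following classes in $\Lambda$:
\begin{itemize}\itemindent=20pt
\item[(BN)] a spherical class $s$ with $(s,\vv)=0$;
\item[(HC)] an isotropic class $w$ with $(w,\vv)=1$;
\item[(LGU)] an isotropic class $w$ with $(w,\vv)=2$.
\end{itemize}
\end{definition}

The mirrors are cut out by the vectors $s$ and $\vv^2w-(\vv,w)\vv$ of $\vv^\perp$. These have bounded negative square, so the mirrors are locally finite in $P$.

For the rest of this section, $\vv$ is minimal for $\tau$. We fix a generic $\tau'$ close to $\tau$, and study the morphism
\[ \pi:M_{\tau'}(\vv)\to M_\tau(\vv). \]

\subsection{The target of the contraction}

The following statement allows totally semistable walls. Away from these, normality and irreducibility were proved in \cite{AS}.

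\begin{proposition}\label{prop:target}
The space $M_\tau(\vv)$ is an irreducible normal projective variety, $\pi$ is birational, and $\theta_{\tau'}(y_\tau)$ is the pullback of an ample real class.
\end{proposition}

\begin{proof}
Consider the Ext-quiver of a point $[E]\in M_\tau(\vv)$. If it were disconnected, we could write $\vv=a+b$, with $a,b$ non-zero sums of the $v_i$ and $(a,b)=0$. Then $a^2=(a,\vv)\geq0$ and $b^2=(b,\vv)\geq0$, and one of these is positive. This contradicts the signature of $L_\tau$. So $Q$ is connected. Since $(\vv,v_i)\geq0$ for all $i$, the vector $\mathbf n$ lies in the fundamental region and is a root.

By Theorem \ref{thm:quiver}(3), $H^0(N_\vartheta,\cO)$ is a domain. It is graded by the scaling of arrows, and finite over the positively graded ring $\cO(N_0)$. Hence it is non-negatively graded, with $\bC$ in degree zero. The Stein factorisation of $N_\vartheta\to N_0$ therefore has exactly one point over the origin. By Theorem \ref{thm:local}, all fibres of $\pi$ are non-empty and connected. As $M_\tau(\vv)$ is normal, it follows that $\pi_*\cO=\cO$.

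Let $V_\tau\subset V$ be the rational subspace orthogonal to all the subobjects in (S2). It contains $y_\tau$. Moving $y_\tau$ slightly to $y\in V_\tau$ changes neither the semistable objects of class $\vv$ nor their subobjects. By Theorem \ref{thm:known}, $\theta_{\tau'}(y)$ is nef and big, and vanishes exactly on the curves contracted by $\pi$. If $y$ is rational, this class is semiample by the base point free theorem. By rigidity, the birational contraction which it defines is $\pi$. Finally, $y_\tau$ is a convex combination of such rational classes.
\end{proof}

\subsection{Small contractions}

All our codimension estimates come from the following inequality.

\begin{lemma}\label{lem:delta}
Let $\bigoplus E_i^{\oplus n_i}$ be $\tau$-polystable of class $\vv$ and not stable. Put $\delta=p(\vv)-\sum_ip(v_i)$.
\begin{enumerate}
\item If $L_\tau$ contains no class of type (HC), then $\delta\geq1$.
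\item If $y_\tau$ lies on no mirror and some $v_i\notin\bQ\vv$, then $\delta\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\vv^2=\sum n_i(\vv,v_i)$, we have
\[ 2\delta=2+\sum_id_i,\qquad d_i=n_i(\vv,v_i)-v_i^2-2. \]
Assume that there is no class of type (HC). It suffices to show that $d_i\geq0$, with equality only if $y_\tau$ lies on a mirror or $v_i\in\bQ\vv$. Recall that no non-zero isotropic class in $L_\tau$ is orthogonal to $\vv$.

If $v_i^2=-2$, then $d_i=n_i(\vv,v_i)\geq0$, and equality means that $v_i$ has type (BN). If $v_i^2=0$, then $(\vv,v_i)\geq2$. So $d_i\geq0$, and equality forces $v_i$ to have type (LGU).

Suppose that $v_i^2\geq2$. Put $b=\vv-v_i$ and $c=(b,v_i)$, so that $d_i\geq c-2$. The class $b$ is a non-empty sum of the $v_j$. Hence $b\neq0$, $c\geq0$ and $b^2+c=(b,\vv)\geq0$. We may assume that $c\leq2$, and then $b^2\geq-2$. There are three cases.
\begin{itemize}
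\item If $b^2=-2$, then $c=2$ and $b$ has type (BN).
\item If $b^2=0$, then $(b,\vv)=c$. So $c=2$ and $b$ has type (LGU).
\item If $b^2\geq2$, the Hodge index inequality gives $c^2\geq b^2v_i^2\geq4$. So $c=2$ and $b=v_i$, that is, $\vv=2v_i$. \qedhere
\end{itemize}
\end{proof}

Let $\cB_\tau\subset\cM_\tau(\vv)$ be the locus of objects having a stable factor whose class is not in $\bQ\vv$. For every $\tau''$ close to $\tau$, generic or not, (S2) gives inclusions
\begin{equation}\label{eq:incl}
\cM_{\tau''}(\vv)\subset\cM_\tau(\vv),\qquad \cM^\st_\tau(\vv)\subset\cM^\st_{\tau''}(\vv),
\end{equation}
and shows that both complements lie in $\cB_\tau$.

\begin{proposition}\label{prop:small}
\leavevmode
\begin{enumerate}
\item If $L_\tau$ contains no class of type (HC), then $\cM_\tau(\vv)$ is a reduced local complete intersection of pure dimension $\vv^2+1$, and its stable locus is dense.
\item If $y_\tau$ lies on no mirror, then $\cB_\tau$ has codimension at least two, and $\pi$ contracts no divisor.
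\item If $y_\tau$ lies on no mirror and $E\in\cB_\tau$ is $\tau'$-semistable, then $[E]\in M_{\tau'}(\vv)$ lies on a curve contracted by $\pi$.
\end{enumerate}
\end{proposition}

\begin{proof}
There are finitely many types $(n_i,v_i)$. The polystable objects of a given type vary in dimension at most $\sum2p(v_i)$. By Theorem \ref{thm:quiver}(2), the objects lying over them form a locus of dimension at most
\[ p(\vv)-1+\sum p(v_i)=\vv^2+1-\delta. \]
On the other hand, $\mu^{-1}(0)$ is defined by $\dim G-1$ equations in a space of dimension $\vv^2+2\dim G$. So each component of the stack has dimension at least $\vv^2+1$. By Lemma \ref{lem:delta}(1), the stable locus is dense. It is smooth of dimension $\vv^2+1$, so the stack is a generically reduced local complete intersection. This proves (1).

Lemma \ref{lem:delta}(2) bounds the codimension of $\cB_\tau$. By \eqref{eq:incl} and Theorem \ref{thm:known}(1), the $\tau$-stable objects then have complement of codimension at least two in $M_{\tau'}(\vv)$. This proves (2).

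Suppose that (3) fails. The fibres of $\pi$ are connected, so $\pi$ is an isomorphism over a neighbourhood $U$ of $\pi([E])$. Choose $z\in\vv^\perp$ with $(z,v_i)\neq0$ for some $\tau$-stable factor $E_i$ of $E$. After shrinking $U$, the line bundle $\lambda(z)$ is trivial on the part of $\cM_{\tau'}(\vv)$ over $U$. By (1) and (2), the trivialisation extends to the part of $\cM_\tau(\vv)$ over $U$. This is impossible, because the character \eqref{eq:char} is non-trivial.
\end{proof}

\subsection{Divisorial contractions}

The divisors in the next proof are the ones which occur for primitive vectors in \cite[Sections 7 and 8]{BM14a}.

\begin{proposition}\label{prop:div}
If $L_\tau$ has rank two and $y_\tau$ lies on a mirror, then $\pi$ contracts a divisor.
\end{proposition}

\begin{proof}
We may assume that $y_{\tau'}$ is very general. Note first that if a primitive isotropic class $w$ is minimal, then every object of $\cA_\tau$ of class $w$ is stable. Indeed, the pairings of its stable factors with $w$ are non-negative and add up to zero, and $w^\perp\cap L_\tau=\bZ w$.

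\emph{Case 1: $L_\tau$ contains a class $w$ of type (HC).} Then $\vv$ is primitive and $L_\tau=\langle\vv,w\rangle$ is a hyperbolic plane. Put $k=p(\vv)\geq2$ and $s=\vv-kw$. The only spherical classes in $L_\tau$ are $\pm s$, and $(s,\vv)=k-2$. If $k>2$, then $s$ is the class of some $S\in\cA_\tau$ by \eqref{eq:eff}. If $k=2$, we can arrange this, since replacing $w$ by $\vv-w$ changes the sign of $s$.

As $(s,w)=1$, the class $w$ is minimal. Let $Y$ be a component of $M_\tau(w)$; it is a smooth proper surface. The morphism
\[ \sym^kY\to M_\tau(\vv),\qquad (F_1,\dots,F_k)\mapsto S\oplus F_1\oplus\dots\oplus F_k, \]
is injective. Its target is irreducible and normal of dimension $2k$, so it is an isomorphism. Thus $M_\tau(\vv)$ is singular and $\bQ$-factorial. Since $M_{\tau'}(\vv)$ is smooth, $\pi$ contracts a divisor.

\emph{Case 2: there is no class of type (HC), and there is a class $s$ of type (BN).} After choosing the sign of $s$, and taking $\tau'$ close enough to $\tau$, we find a $\tau'$-semistable object $S\in\cA_\tau$ of class $s$. Its $\tau'$-phase is not one. So one of $\Hom(S,E)$ and $\Ext^2(S,E)$ vanishes for all $E\in\cM_{\tau'}(\vv)$. As $\chi(S,E)=0$, the complex $\mathbf R\Hom(S,E)$ is locally a map between vector bundles of equal rank. Its determinant is a section of $\lambda(s)^{\pm1}$.

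By Proposition \ref{prop:small}(1), there is a $\tau$-stable object $E$ of class $\vv$. All stable factors of $S$ are orthogonal to $\vv$ by minimality, so $E$ is not among them. Hence $\mathbf R\Hom(S,E)=0$, and the section is non-zero. It defines an effective divisor $\Theta$ of class $\pm\theta_{\tau'}(s)\neq0$. Since $(s,y_\tau)=0$, Theorem \ref{thm:known}(2) gives $\Theta\cdot\theta_{\tau'}(y_\tau)^{\vv^2+1}=0$. By Proposition \ref{prop:target}, $\pi$ contracts $\Theta$.

\emph{Case 3: there is no class of type (HC) or (BN).} Let $w$ have type (LGU); it is primitive. Put $a=\vv-w$, so that $a^2=\vv^2-4$ and $(a,w)=2$. We have $\vv^2\geq4$, since otherwise $a$ has type (BN). By \eqref{eq:eff}, both $a$ and $w$ are classes of objects of $\cA_\tau$. We claim that both are classes of stable objects.

Let $s$ be the class of any stable spherical object in $\cA_\tau$. Put $e=(s,\vv)>0$ and $c=(s,w)\neq0$. If $c<0$, then the reflected class $w+cs$ is isotropic and satisfies $0<(w+cs,\vv)<2$, which is excluded. So $c>0$, and $w$ is minimal. This proves the claim for $w$. If $\vv^2=4$, then $a$ also has type (LGU), and the same argument applies to it.

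Let $\vv^2\geq6$. The Gram determinant of $\vv,w,s$ vanishes, which gives $e=c\vv^2/4-2/c$. If $c\geq2$, then $(s,a)=e-c\geq c/2-2/c\geq0$. If $c=1$, then $(s,a)=e-1\geq0$. So $a$ is minimal. Suppose that some isotropic $w'\in L_\tau$ has $(a,w')=1$. Then $L_\tau$ is a hyperbolic plane with standard basis $w,w'$, and $a=w+2w'$. Thus $\vv=2(w+w')$ and $w-w'$ has type (BN), which is excluded. Proposition \ref{prop:small}(1), applied to $a$, now proves the claim.

For stable objects $A$ and $F$ of classes $a$ and $w$, we have $\dim\Ext^1(A,F)=2$. By (S2), their non-split extensions in one of the two directions are $\tau'$-stable. Such an object determines $A$, $F$ and the extension class up to scalars. These objects therefore form a locus of dimension $(\vv^2-2)+2+1=\vv^2+1$. It is covered by projective lines which $\pi$ contracts.
\end{proof}

\section{A Section of the Bayer--Macr\`i Map}\label{sec:section}

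We now construct a family of stability conditions to which Section \ref{sec:minimal} applies. Fix a chamber $\cC$, and choose $\sigma\in\cC$ such that $h=y_\sigma$ is very general. Write $M=M_\sigma(\vv)$ and $\theta=\theta_\sigma$. Let $D\subset P$ be the component of the complement of the mirrors which contains $h$, and let $\overline D$ be its closure in $P$.

\subsection{Construction of the section}

\begin{lemma}\label{lem:slice}
There is a continuous map $P\to\stab(X)$, $y\mapsto\tau_y$, such that $y_{\tau_y}=y$, $\tau_h\in\cC$, and $\vv$ is minimal for every $\tau_y$.
\end{lemma}

\begin{proof}
On the negative definite space $V\cap y^\perp$ write $\|z\|=\sqrt{-z^2}$. Let $h_y$ be the orthogonal projection of $h$ to this space, and put
\[ e_y=\frac{h_y}{1+2\|h_y\|},\qquad x_y=\frac{\vv+e_y}{\vv^2}. \]
Since $\|e_y\|<1/2$, we have $x_y\in F_y$.

Let $0\neq a\in L_y$ satisfy $a^2\geq-2$, and put $c=(a,\vv)$. Write $a=c\vv/\vv^2+a'$ with $a'\in V\cap y^\perp$. If $c\neq0$, then $\|a'\|^2=c^2/\vv^2-a^2\leq4c^2$. Hence $|(a,e_y)|<|c|$, and $(a,x_y)$ has the same sign as $c$. If $c=0$, then $(a,x_y)$ is a positive multiple of $(a,h)$, which is non-zero because $h$ is very general. In particular, $-x_y+iy\in\cP_0^+$.

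Move $x_\sigma$ to $x_h$ along a segment in $F_h$, and lift this path starting from $\sigma$. The lift consists of generic stability conditions, so its end point $\tau_h$ lies in $\cC$. Since $P$ is convex, the map $y\mapsto-x_y+iy$ has a unique continuous lift through $\tau_h$. Finally, the class $a$ of a stable object in $\cA_{\tau_y}$ satisfies $a^2\geq-2$ and $(a,x_y)>0$. By the comparison of signs, $(a,\vv)\geq0$.
\end{proof}

From now on we take $\sigma=\tau_h$.

\begin{lemma}\label{lem:common}
Let $u$ be a positive multiple of $\vv_p$, and let $y\in P$. Suppose that the segment $[h,y]$ meets no mirror of $u$. Then $\cM_\sigma(u)\cap\cM_{\tau_y}(u)$ has complement of codimension at least two in both stacks. The same holds for the stable loci.
\end{lemma}

\begin{proof}
The class $u$ is minimal along the segment. By Proposition \ref{prop:small}, all the stacks along it have pure dimension $u^2+1$. By the same proposition and \eqref{eq:incl}, near each point of the segment they change only in codimension at least two. We conclude by compactness.
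\end{proof}

Suppose that $y\in D$ and $\tau_y$ is generic. By Lemma \ref{lem:common} and Theorem \ref{thm:known}(1), the map
\[ f_y:M\dashrightarrow M_{\tau_y}(\vv),\qquad [E]\mapsto[E], \]
is an isomorphism in codimension one. It identifies $\theta$ with $\theta_{\tau_y}$, since both are defined by the line bundles $\lambda(z)$.

\subsection{Ample models and base loci}

We write $\mov(M)$ for the closed movable cone.

\begin{theorem}\label{thm:section}
Let $\vv$ be any Mukai vector with $\vv^2>0$.
\begin{enumerate}
\item For every $y\in\overline D$, the rule $[E]\mapsto[E]$ defines a birational contraction $f_y:M\dashrightarrow M_{\tau_y}(\vv)$, which is the ample model of $\theta(y)$.
\item We have $\theta(\overline D)=\bigcone(M)\cap\mov(M)$.
\item Let $y\in\overline D$ be rational and $E\in\cM_\sigma(\vv)$. Then $[E]$ lies in the stable base locus of $\theta(y)$ if and only if $E\notin\cM_{\tau_y}(\vv)$.
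\item If $\theta(y)$ is ample, then $\tau_y\in\cC$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $y\in\overline D$ put $y_t=(1-t)h+ty$. Write $\tau_t$, $\cM_t$ and $M_t$ for the corresponding stability condition, stack and moduli space. We have $y_t\in D$ for $0\leq t<1$. Only finitely many $\tau_t$ are not generic. Indeed, by (S2), if $t$ is near $t_0$ and $\tau_t$ is not generic, then some $a\in\Lambda\setminus\bQ\vv$ is orthogonal to both $y_t$ and $y_{t_0}$. As $(a,h)\neq0$, this forces $t=t_0$.

(1) For small $\epsilon>0$, the map $f_y$ is the composition $M\dashrightarrow M_{1-\epsilon}\to M_1$. The first map is an isomorphism in codimension one. By Proposition \ref{prop:target}, the second is the contraction defined by $\theta(y)$.

(2) For $y\in\overline D$, the proof of (1) shows that $\theta(y)$ is nef and big on a small modification of $M$. So it is big and movable, and
\begin{equation}\label{eq:vol}
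\operatorname{vol}(\theta(y))=c_\vv\,(y^2)^{p(\vv)}.
\end{equation}

Conversely, let $\Pi$ be a mirror which supports a facet of $\overline D$. Choose $y$ in this facet such that $L_y$ has rank two, and a very general $y'\in D$ close to $y$. By Proposition \ref{prop:div}, the curves contracted by $M_{\tau_{y'}}(\vv)\to M_{\tau_y}(\vv)$ cover a divisor. Each of them defines a rational linear form on $V$. This form is positive at $y'$ and vanishes at $y$, hence on $\Pi$. A movable divisor has non-negative degree on a curve through a general point of the contracted divisor. Therefore $\theta^{-1}(\mov(M))$ lies on the same side of $\Pi$ as $D$. It follows that $P\cap\theta^{-1}(\mov(M))=\overline D$.

Now let $\theta(z)$ be big and movable. The same then holds along the segment $[h,z]$. If this segment left $P$, the volume would vanish at its first point outside $P$, by \eqref{eq:vol} and continuity. So $z\in P$, and hence $z\in\overline D$.

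(3) Let $k>0$ be sufficiently divisible. For $t<1$, the stacks $\cM_t$ are reduced and Cohen--Macaulay by Proposition \ref{prop:small}, and they agree in codimension one by Lemma \ref{lem:common}. So they all have the same sections of $\lambda(ky)$.

Suppose that $E\in\cM_1$. The bundle $\lambda(ky)$ descends to $M_1$ by \eqref{eq:char}, and it is ample there by Proposition \ref{prop:target}. Choose a section which does not vanish at $[E]$, and pull it back to $\cM_0\cap\cM_1$. This open substack contains $\cM_0\cap\cM_{1-\epsilon}$, so the section extends to $\cM_0$. Thus $[E]$ is not in the stable base locus.

Suppose that $E\notin\cM_1$. Let $t_0$ be maximal such that $E\in\cM_t$ for all $t\in[0,t_0]$. Then $0<t_0<1$, and $E\in\cB_{\tau_{t_0}}$ by \eqref{eq:incl}. Take $t_1$ slightly smaller than $t_0$. By Proposition \ref{prop:small}(3), the point $[E]\in M_{t_1}$ lies on a curve on which $\theta(y_{t_0})$ has degree zero. The class $\theta(y_{t_1})$ is ample on $M_{t_1}$, so $\theta(y)$ has negative degree on this curve. Hence every section of $\lambda(ky)$ on $\cM_{t_1}$ vanishes at $E$. The same then holds on $\cM_0$.

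(4) By (2) we have $y\in D$, and every $\theta(y_t)$ is ample on $M$. Suppose that some $\tau_t$ is not generic, and take the least such $t$. By Propositions \ref{prop:target} and \ref{prop:small}(3), the morphism $M\to M_t$ contracts a curve. This contradicts the ampleness of $\theta(y_t)$.
\end{proof}

The section in the introduction is $\tau(\theta(y))=\tau_y$. If $m\geq2$, there is no class of type (HC). In that case the good moduli spaces along the section are already reduced, by Proposition \ref{prop:small}(1).

\section{The Global Bayer--Macr\`i Map}\label{sec:global}

We show that every chamber of $\stab(X)$ can be moved, by an (anti-)autoequivalence, to a chamber which meets the section over $D$. We keep the notation of Section \ref{sec:section}.

\subsection{Reflections and derived equivalences}

Let $\Gamma$ be the group of Hodge isometries of $H^*(X,\bZ)$ which fix $\vv$. For $\varphi\in\Gamma$, let $\overline\varphi$ be whichever of $\pm\varphi|_V$ preserves $P$. The sign is $+$ exactly when $\varphi$ preserves the orientation of positive four-spaces.

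\begin{lemma}\label{lem:refl}
The reflection of $V$ in any mirror has the form $\overline\varphi$ with $\varphi\in\Gamma$.
\end{lemma}

\begin{proof}
For type (BN), take $\varphi(u)=u+(u,s)s$. Otherwise put $r=(\vv,w)\in\{1,2\}$. The orthogonal projection onto the span of $\vv$ and $w$ is
\[ \operatorname{pr}(u)=\frac{(u,w)}{r}\,\vv+\Big(\frac{(u,\vv)}{r}-\frac{(u,w)\,\vv^2}{r^2}\Big)w. \]
Since $\vv^2$ is even, $\varphi=2\operatorname{pr}-\operatorname{id}$ is integral. It lies in $\Gamma$, and $-\varphi|_V$ is the required reflection.
\end{proof}

Let $W$ be the group generated by these reflections. By the lemma, it permutes the mirrors. These are locally finite, so by the standard theory of reflection groups each $W$-orbit in $P$ meets $\overline D$ exactly once. The resulting map $\kappa:P\to\overline D$ is continuous.

\begin{lemma}\label{lem:transport}
Let $\varphi\in\Gamma$ and $\tau_1,\tau_2\in\stab(X)$. Assume that $y_{\tau_1}$ is very general and $y_{\tau_2}=\overline\varphi(y_{\tau_1})$. Then there is an (anti-)autoequivalence $\Phi$ which identifies the $\tau_1$-(semi)stable and the $\tau_2$-(semi)stable objects of class $j\vv_p$, for all $j\geq1$. The induced isomorphism $M_{\tau_1}(\vv)\to M_{\tau_2}(\vv)$ takes $\theta_{\tau_1}(z)$ to $\theta_{\tau_2}(\overline\varphi z)$.
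\end{lemma}

\begin{proof}
Every orientation preserving Hodge isometry is induced by an autoequivalence preserving $\stab(X)$. The derived dual reverses the orientation and preserves $\stab(X)$. For these facts see \cite[Proposition 2.11 and Theorem 2.12]{BM14a}. So $\varphi$ is induced by an (anti-)autoequivalence $\Psi$ preserving $\stab(X)$. An anti-equivalence conjugates the central charge, and we let it send phase $\phi$ to $2-\phi$. In both cases $y_{\Psi\tau_1}=\overline\varphi(y_{\tau_1})=y_{\tau_2}$.

Lift the segment from $x_{\Psi\tau_1}$ to $x_{\tau_2}$ in $F_{y_{\tau_2}}$. The lift is generic for all the classes $j\vv_p$, and its end point differs from $\tau_2$ by a deck transformation. Let $\Phi$ be the composition of $\Psi$ with this deck transformation. The last assertion is the compatibility of the Mukai morphism with Fourier--Mukai functors and duality \cite[Propositions 2.4 and 2.5]{Yos01}.
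\end{proof}

A generic moduli space is stratified by the types $(n_i,v_i)$ of polystable objects. Following \cite[Definition 2.4]{MZ16}, we call a birational map \emph{stratum preserving} if it is defined at the generic point of each stratum, and sends it to the generic point of the stratum of the same type.

\begin{theorem}\label{thm:cross}
Let $\vv^2>0$ and let $\tau$ be generic. Some (anti-)autoequivalence of $\cD(X)$ induces a stratum preserving birational map $M\dashrightarrow M_\tau(\vv)$ which is an isomorphism in codimension one.
\end{theorem}

\begin{proof}
Move $\tau$ within its chamber so that $y_\tau$ is very general. Let $W_p$ and $D_p$ be the analogues of $W$ and $D$ for $\vv_p$. Choose $g\in W_p$ with $y=gy_\tau\in D_p$. Lemmas \ref{lem:refl} and \ref{lem:transport} give a functor $\Phi$ which takes $\tau_y$-stable objects of class $j\vv_p$ to $\tau$-stable ones, for all $j$.

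Every mirror of $j\vv_p$ is a mirror of $\vv_p$. So Lemma \ref{lem:common} applies to $y$ for all $j$. For $j=m$, it shows that $\Phi$ induces an isomorphism in codimension one. For $j\leq m$, it shows that $\Phi$ takes a general $\sigma$-stable object of class $j\vv_p$ to a general $\tau$-stable one. Hence $\Phi$ takes a general polystable object of each type to a general polystable object of the same type. The birational map is regular at such a point, by openness of semistability.
\end{proof}

\subsection{Gluing the local maps}

For gluing we use $W$ in place of $W_p$; Section \ref{sec:example} shows why. Let $\cC'$ be a chamber, and take $\tau\in\cC'$ with $y_\tau$ very general. Let $g\in W$ satisfy $y=gy_\tau\in D$. Compose $f_y$ with the isomorphism $M_{\tau_y}(\vv)\to M_\tau(\vv)$ of Lemma \ref{lem:transport}. We obtain
\begin{equation}\label{eq:glue}
f_{\cC'}:M\dashrightarrow M_{\cC'}(\vv),\qquad f_{\cC'}^*\theta_{\cC'}(z)=\theta(gz).
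\end{equation}
This map is an isomorphism in codimension one, and is induced by an (anti-)autoequivalence. The following formula for the global map extends \cite[Theorem 10.2]{BM14a}.

\begin{theorem}\label{thm:global}
Let $\vv^2>0$, and define $\ell:\stab(X)\to\ns(M)_\bR$ by $\ell(\tau)=\theta(\kappa(y_\tau))$.
\begin{enumerate}
\item The map $\ell$ is continuous. Under the identifications \eqref{eq:glue}, it restricts to the local Bayer--Macr\`i map on the closure of each chamber, and it does not depend on $\cC$. For generic $\tau$, the ample model of $\ell(\tau)$ is $M_\tau(\vv)$.
\item We have $\ell(\cC)=\amp(M)$.
\item We have $\ell(\tau_y)=\theta(y)$ for $y\in\overline D$, and the image of $\ell$ is $\bigcone(M)\cap\mov(M)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Continuity is clear from the formula. For $\tau\in\overline{\cC'}$, the class $\theta_{\cC'}(y_\tau)$ is nef and big. So its pullback $\theta(gy_\tau)$ is big and movable. By Theorem \ref{thm:section}(2) we get $gy_\tau\in\overline D$, that is, $gy_\tau=\kappa(y_\tau)$. Hence $\ell(\tau)=f_{\cC'}^*\theta_{\cC'}(y_\tau)$, and this class is ample on $M_{\cC'}(\vv)$ when $\tau\in\cC'$. Starting from $\cC'$ replaces $D$ by $g^{-1}D$ and $\kappa$ by $g^{-1}\kappa$. By \eqref{eq:glue}, this gives the same map, which proves (1). Parts (2) and (3) now follow from parts (4) and (2) of Theorem \ref{thm:section}.
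\end{proof}

The analogue of \cite[Theorem 5.7]{BM14a} and \cite[Theorem 5.3]{MZ16} comes out as a by-product.

\begin{corollary}\label{cor:walls}
Let $\tau\in\overline\cC$, with $L_\tau$ of rank two. The contraction of $M$ defined by $\ell(\tau)$ is divisorial if and only if $L_\tau$ contains a class of type (BN), (HC) or (LGU). Otherwise, it is non-trivial if and only if $L_\tau$ contains a class $a\notin\bQ\vv$ with $a^2\geq-2$ and $0<(a,\vv)\leq\vv^2/2$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:section}, we may replace $\tau$ by $\tau_{y_\tau}\in\overline\cC$, for which $\vv$ is minimal. The first assertion follows from Propositions \ref{prop:small} and \ref{prop:div}. Away from the mirrors, the contraction is non-trivial if and only if $\cB_\tau\neq\emptyset$, by Propositions \ref{prop:target} and \ref{prop:small}(3).

An object of $\cB_\tau$ has at least two stable factors with class outside $\bQ\vv$. Their pairings with $\vv$ are positive, since there is no class of type (BN), and one of these pairings is at most $\vv^2/2$. Conversely, given $a$, both $a$ and $\vv-a$ satisfy the hypotheses of \eqref{eq:eff}. The direct sum of objects of these classes lies in $\cB_\tau$.
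\end{proof}

\section{Birational Models with Trivial Canonical Class}\label{sec:models}

We now compare the moduli spaces with all $K$-trivial models. The first step shows that non-minimal classes give no further varieties.

\begin{lemma}\label{lem:peel}
Let $u^2>0$ and let $\tau\in\stab(X)$ be arbitrary. Then $M_\tau(u)\cong M_\tau(u_0)$ for a minimal class $u_0$ with $u_0^2\geq u^2$. In particular, $M_\tau(u)$ is a normal projective variety with trivial canonical class. It is the image of a generic moduli space of class $u_0$ under a crepant birational morphism.
\end{lemma}

\begin{proof}
If $u$ is not minimal, there is a stable spherical $S\in\cA_\tau$ whose class $s$ satisfies $(s,u)<0$. Then $S$ is a stable factor of every object of $\cA_\tau$ of class $u$. So $E\mapsto E\oplus S$ defines a bijective proper morphism $M_\tau(u-s)\to M_\tau(u)$. It is an isomorphism, because the target is normal. Moreover $(u-s)^2=u^2-2(u,s)-2\geq u^2$. We repeat this step. The process stops, since each step removes a summand from a fixed polystable object. The remaining assertions follow from Proposition \ref{prop:target}.
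\end{proof}

\begin{theorem}\label{thm:models}
Let $\vv^2>0$, let $\sigma$ be generic and $M=M_\sigma(\vv)$. Let $f:M\dashrightarrow N$ be a birational map to a normal projective variety with $K_N\equiv0$.
\begin{enumerate}
\item If $\vv$ is not of O'Grady type, then there are $y\in\overline D$ and an isomorphism $N\cong M_{\tau_y}(\vv)$ under which $f=f_y$.
\item If $\vv$ is of O'Grady type, the same conclusion holds if and only if $\widetilde M\dashrightarrow N$ contracts $\Sigma$. The variety $\widetilde M$ is not isomorphic to $M_\tau(u)$ for any K3 surface $X'$, any $\tau\in\stab(X')$ and any $u$ with $u^2>0$.
\end{enumerate}
If $N$ is $\bQ$-factorial and $f$ is an isomorphism in codimension one, then in both cases the conclusion holds with $\tau_y$ generic.
\end{theorem}

\begin{proof}
Let $\omega$ generate the canonical sheaf of $M$. The order of $\omega$ along a divisor over $M$ is the discrepancy of that divisor, which is non-negative. So the divisor of $\omega$ on $N$ is effective and numerically trivial, hence zero. Thus every prime divisor of $N$ has discrepancy zero over $M$.

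In case (1), $M$ is terminal, so all these divisors appear on $M$. This says that $f$ is a birational contraction. In case (2), they all appear on the smooth variety $\widetilde M$. So $f$ is a birational contraction if and only if $\Sigma$ does not appear on $N$. This condition is necessary, because every $f_y$ is a birational contraction.

Assume that $f$ is a birational contraction, and let $A$ be an ample divisor on $N$. Then $f^*A$ is big and movable, and has the same section ring as $A$. So $f$ is its ample model. By Theorem \ref{thm:section}, we have $f^*A=\theta(y)$ for some $y\in\overline D$, and $f=f_y$.

If $N$ is $\bQ$-factorial and $f$ is an isomorphism in codimension one, then $f^*\amp(N)$ is open. The set of $y$ with $\tau_y$ generic is open and dense. So we can choose $A$ such that $\tau_y$ is generic.

Finally, suppose that $\widetilde M\cong M_\tau(u)$. By Lemma \ref{lem:peel}, a generic moduli space has a crepant birational morphism to $\widetilde M$. This is an isomorphism, since $\widetilde M$ is smooth. The second Betti numbers in Theorem \ref{thm:known} give a contradiction.
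\end{proof}

\begin{corollary}\label{cor:closed}
Let $u^2>0$, let $\tau\in\stab(X)$ be arbitrary, and assume that $\dim M_\tau(u)\neq10$. A variety birational to $M_\tau(u)$ has the form $M_{\tau'}(u')$, with $\tau'\in\stab(X)$ and $u'^2>0$, if and only if it is normal and projective with numerically trivial canonical class.
\end{corollary}

\begin{proof}
The conditions are necessary by Lemma \ref{lem:peel}. By the same lemma, $M_\tau(u)$ is birational to a generic moduli space of class $u_0$. This class is not of O'Grady type, since the dimension is not ten. Apply Theorem \ref{thm:models}(1).
\end{proof}

The deck transformations and the derived Torelli theorem were used only in Section \ref{sec:global}. This gives the following extension.

\begin{theorem}\label{thm:cubic}
Theorems \ref{thm:section} and \ref{thm:models}(1) hold for the Kuznetsov component of a smooth cubic fourfold, for every Mukai vector $\vv$ with $\vv^2>0$ which is not of O'Grady type.
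\end{theorem}

\begin{proof}
The proofs use only that $\stab\to\cP_0^+$ is a covering, the facts (S1)--(S3), and Theorems \ref{thm:known}, \ref{thm:local} and \ref{thm:quiver}. The covering property, (S1)--(S3) and Theorem \ref{thm:known}(3) hold for Kuznetsov components by \cite[Sections 12, 21 and 29]{BLM21}. Parts (1) and (2) of Theorem \ref{thm:known} are proved in \cite[Section 29]{BLM21} for primitive $\vv$, and in \cite{Sac} for the other vectors considered here. Theorem \ref{thm:local} holds by \cite{Dav24,AS}. Theorem \ref{thm:quiver} concerns only quivers.
\end{proof}

\section{An Example of Movable Cones}\label{sec:example}

The cone $P$ is the same for all multiples of $\vv_p$, but the mirrors are not. For $m=2$ there is no class of type (HC), and for $m\geq3$ only type (BN) remains.

Let $\operatorname{Pic}(X)=\bZ H$ with $H^2$ divisible by four, and let $\vv=m(1,0,-2)$. The lattice $\vv^\perp$ has an orthogonal basis
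\[ z_1=(0,-H,0),\qquad z_2=(-1,0,-2),\qquad z_1^2=H^2,\qquad z_2^2=-4. \]
All squares in it are divisible by four, so there is no class of type (BN). The isotropic class $w=(0,0,-1)$ satisfies $(w,\vv)=m$ and $(w,z_1)=0$.

For $m\leq2$, the ray through $z_1$ is a mirror, so $D$ lies on one side of it. For $m\geq3$ there is no mirror, and Theorem \ref{thm:section} gives
\[ \bigcone(M)\cap\mov(M)=\theta(P). \]
By Corollary \ref{cor:walls}, the ray through $z_1$ now defines a non-trivial small contraction. If $H^2=8$, both boundary rays of the movable cone are irrational.

The stratum preserving maps constructed in Theorem \ref{thm:cross} reach only the models whose ample cones meet $\theta(D_p)$. These all lie on one side of $z_1$. For $m\geq3$, the maps \eqref{eq:glue} reach the other side as well.

\end{document}
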